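# THE CROSSOVER AT 4/5 FOR THE BAD CONFIGURATIONS OF RANDOM WALK IN RANDOM SCENERY

Claude

*Autonomous unpublished manuscript*

A random walk on $\mathbb Z$, which may pause and whose moves go to the right with probability $p\ge 1/2$, reads a fair two-colour scenery. We study the conditional law of the present colour given the later ones. For $p>4/5$, we show that it is continuous at every configuration, with an exponential modulus. For $p<4/5$ and a positive pausing probability, we show that it is discontinuous at every configuration. This proves a conjecture of Blachère, den Hollander and Steif.

## 1. Introduction and main results

**1.1. Random walk in random scenery.** Fix $p\in[\frac12,1]$ and $\varepsilon\in[0,1)$, and put $q=1-p$. Let $(S_n)_{n\in\mathbb Z}$ be a random walk with $S_0=0$ whose steps equal $+1$, $0$, $-1$ with probabilities $(1-\varepsilon)p$, $\varepsilon$, $(1-\varepsilon)q$. Independently, let $\xi$ colour each site of $\mathbb Z$ black ($\mathsf B$) or white ($\mathsf W$) by a fair coin. The *colour record* is the stationary process $Y_n=\xi(S_n)$. We write $y_i^j=y_i\cdots y_j$, and $|y|$ for the length of a word $y$.

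A *path* is a sequence $\gamma=(\gamma_0,\dots,\gamma_n)$ with $\gamma_0=0$ and steps in $\{-1,0,1\}$. Its probability is denoted by $P(\gamma)$. Set
$$b\overset{\rm def}=(1-\varepsilon)\sqrt{pq},\qquad \lambda\overset{\rm def}=\varepsilon+2b,$$
and let $P^{\rm sy}(\gamma)$ be the product of a factor $b$ for each move and a factor $\varepsilon$ for each pause. For $p<1$,
$$P(\gamma)=P^{\rm sy}(\gamma)\,e^{h\gamma_n},\qquad h\overset{\rm def}=\tfrac12\log(p/q).\tag{1.1}$$

We say that $\gamma$ *fits* a word $y$ of length $n$ if $\gamma_i=\gamma_j$ implies $y_i=y_j$ for $1\le i,j\le n$. Given $Y_1^n=y$, the law $Q_y$ of the first $n$ steps of the walk is proportional to
$$\rho(\gamma;y)\overset{\rm def}=P(\gamma)\,2^{-\sharp\{\gamma_1,\dots,\gamma_n\}}\,1_{\{\gamma\text{ fits }y\}}.$$
For a constant word, $Q_y$ is the annealed path measure of a walk with drift $h$ which pays $\log 2$ for each new site. Measures of this kind are studied in [4, 9]. A general word adds a hard constraint which varies in time.

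**1.2. Good and bad configurations.** For a finite word $y$, let
$$g(y)\overset{\rm def}=\mathbb P\big[Y_0=\mathsf B\mid Y_1^{|y|}=y\big].$$
For an infinite sequence $y$ and $m\in\mathbb N$, let
$$\operatorname{osc}_m(y)\overset{\rm def}=\sup\{|g(w)-g(w')|: w,w'\text{ are finite words beginning with }y_1^m\}.$$
Requiring $|w|=|w'|$ would not change the supremum, since $g(w)$ is an average of $g(w\mathsf B)$ and $g(w\mathsf W)$. The configuration $y$ is *good* if $\operatorname{osc}_m(y)\to0$, and *bad* otherwise.

When the steps are observed along with the colours, the bad configurations were classified by den Hollander, Steif and van der Wal [7]. For the record alone, a transition at $p=4/5$ was predicted in [6, Conjecture 2.16], for $\varepsilon=0$ and two-sided conditioning. To our knowledge, the best results so far are those of Blachère, den Hollander and Steif.

**Theorem A** ([1]). (a) *If $\varepsilon=0$ and $\frac12<p<\frac45$, all configurations are bad.*

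(b) *If $(p,\varepsilon)$ is close enough to $(1,0)$, all configurations are good.*

(c) *If $\varepsilon=0$ and $p=\frac12$, both kinds of configurations exist.*

They conjectured that, for every $\varepsilon\in[0,1)$, there is a single crossover from bad to good, located at $4/5$. Two regions were left open: $p>4/5$ away from the corner $(1,0)$, and $p<4/5$ with $\varepsilon>0$.

**1.3. Main results and preliminaries.** We settle both regions.

**Theorem B.** *Suppose $p>\frac45$ and $\varepsilon\in[0,1)$. There are $C,c>0$ such that*
$$\operatorname{osc}_m(y)\le Ce^{-cm}$$
*for all $y$ and $m$. Moreover, the conditional probability of $\{Y_0=\mathsf B\}$ given the record on $[-n',n]\setminus\{0\}$, where $n,n'\ge m$, is determined by the record on $[-m,m]\setminus\{0\}$ up to an error $Ce^{-cm}$.*

**Theorem C.** *Suppose $\frac12\le p<\frac45$ and $\varepsilon\in(0,1)$. Then, for all $y$ and $m$,*
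$$\operatorname{osc}_m(y)\ge(1-\varepsilon)(1-p).$$

Together with Theorem A(a), this proves the conjecture of [1]. The last assertion of Theorem B also proves the part $p>4/5$ of the two-sided conjecture in [6]. We do not treat the other part of that conjecture, nor the value $p=4/5$.

The threshold has a simple heuristic explanation. Reflecting a backward stretch of span $s$ multiplies the probability of a path by $(p/q)^s$, and requires $2s$ additional sites to have prescribed colours. The net factor is $\theta^{2s}$, where
$$\theta\overset{\rm def}=e^h/2,$$
and $\theta>1$ exactly when $p>4/5$.

Theorem B rests on the idea behind Flury's proof [4] that quenched and annealed Lyapunov exponents coincide: two independent replicas of an annealed ballistic path split simultaneously into noninteracting pieces, and long stretches without a common splitting are exponentially rare. Call $t\in\{0,\dots,n\}$ a *breaking time* of an $n$-step path $\gamma$ if
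$$\gamma_i\le\gamma_t\ \text{ for }i\le t,\qquad \gamma_i>\gamma_t\ \text{ for }i>t.$$

**Theorem D.** *Suppose $p>\frac45$. There are $K,C,c>0$ such that the following holds for all words $y,y'$.*

(a) *$Q_y[t\text{ is a breaking time}]\ge1/K$ for $0\le t\le|y|$.*

(b) *For $m\le\min\{|y|,|y'|\}$,*
$$Q_y\otimes Q_{y'}[\text{there is no common breaking time in }[0,m]]\le Ce^{-cm}.$$

Part (b) is a counterpart, uniform in the words, of the separation of masses in [4, Theorem 2.18]. That method goes back to Chayes and Chayes [2] (see also [8, Chapter 4] and [9]), and we keep its division into long and short backtracks at regularly spaced points.

Two steps of [4] are not available here. First, backtracks are estimated there by discarding the interaction, whereas discarding our constraint can lose an exponential factor. We use the unfolding of Hammersley and Welsh [5] instead. Second, the renewal theorem requires homogeneity in time. We replace it by a multivalued map argument.

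For Theorem C, call a site *isolated* if both its neighbours have the colour opposite to its own.

**Lemma E.** *Suppose $\frac12\le p<\frac45$ and $\varepsilon\in(0,1)$. For every word $y$ and every $\delta>0$, there are words $w,w'$ beginning with $y$ such that*
$$\mathbb P\big[S_1\text{ is isolated}\mid Y_1^{|w|}=w\big]\le\delta,\qquad \mathbb P\big[S_1\text{ is isolated}\mid Y_1^{|w'|}=w'\big]\ge1-\delta.$$

The idea of a continuation which sends the walk back to its starting region comes from [1], where an approach to the case $\varepsilon>0$ is also proposed. Our continuations use traps on the Donsker–Varadhan scale [3].

We now deduce the two main theorems.

**Proof of Theorem B.** For $\gamma$ fitting $y$, put $f(\gamma)=1_{\{y_i=\mathsf B\}}$ if $\gamma_i=0$ for some $i\ge1$, and $f(\gamma)=\frac12$ otherwise. Then $g(y)$ is the $Q_y$-expectation of $f$. If $t$ is a breaking time, the sites visited up to time $t$ are not visited afterward. Hence $f(\gamma)$ depends only on the first $t$ steps and on $y_1^t$, and
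$$\rho(\gamma;y)=\rho(\text{first }t\text{ steps};y_1^t)\,\rho(\text{remaining steps};y_{t+1}^{|y|}).\tag{1.2}$$

Let $y,y'$ have the same first $m$ letters, and let $\tau$ be the first common breaking time of a pair of paths. On $\{\tau\le m\}$, exchange the first $\tau$ steps of the two paths. This involution preserves $\tau$. By (1.2) it preserves $Q_y\otimes Q_{y'}$, and it exchanges the two values of $f$. Consequently
$$|g(y)-g(y')|\le Q_y\otimes Q_{y'}[\tau>m]\le Ce^{-cm}.$$

For the two-sided assertion, Theorem D(a) with $t=0$ gives $\frac1{2K}\le g\le1-\frac1{2K}$. Therefore
$$\Lambda(v_0\cdots v_n)\overset{\rm def}=\log\mathbb P[Y_0=v_0\mid Y_1^n=v_1^n]$$
changes by $O(e^{-cj})$ when $v$ is modified only beyond index $j$. Given a record on $[-n',n]\setminus\{0\}$, let $u$ and $v$ be its completions by $\mathsf B$ and by $\mathsf W$ at time $0$. By stationarity, the conditional log-odds of $\{Y_0=\mathsf B\}$ equal
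$$\sum_{i=-n'}^0\big(\Lambda(u_i^n)-\Lambda(v_i^n)\big).$$
The term with index $i$ is $O(e^{-c|i|})$. If $|i|\le m$, it changes by $O(e^{-c(m+|i|)})$ when the record is modified outside $[-m,m]$. Summing over $i$ proves the assertion. $\square$

**Proof of Theorem C.** The first step is independent of the later steps and of the scenery seen from $S_1$, and these determine $Y_1,Y_2,\dots$. Given them, the probability that $Y_0\ne Y_1$ equals $1-\varepsilon$ if $S_1$ is isolated, and is at most $(1-\varepsilon)p$ otherwise. Apply Lemma E to $y_1^m$ and let $\delta\to0$. $\square$

Section 2 contains the proof of Theorem D, and Section 3 that of Lemma E.

## 2. Strong drift

Throughout this section, $p>4/5$. Pieces of a path are always translated so as to start at $0$.

**2.1. Bridges and unfolding.** An $n$-step path is a *bridge* if $0<\gamma_i\le\gamma_n$ for $1\le i\le n$. Its *span* is $\gamma_n$. The empty path counts as a bridge. Define
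$$Z^{\rm br}(y)\overset{\rm def}=\sum_{\gamma\text{ bridge}}\rho(\gamma;y),\qquad Z^{\rm sy}(y)\overset{\rm def}=\sum_{\gamma\text{ fits }y}P^{\rm sy}(\gamma).$$
Both equal $1$ for the empty word. We have
$$Z^{\rm sy}(yy')\le Z^{\rm sy}(y)Z^{\rm sy}(y'),\qquad Z^{\rm br}(yy')\ge Z^{\rm br}(y)Z^{\rm br}(y'),\tag{2.1}$$
the last product being the weight of the bridges with breaking time $|y|$.

The sum $Z^{\rm sy}$ has no drift and pays nothing for the sites it uses. The next result shows that it is nevertheless exponentially smaller than $Z^{\rm br}$, for every word.

**Proposition 2.1.** *There are $C_0\ge1$ and $c_0>0$ such that, for all words $y$,*
$$Z^{\rm sy}(y)\le C_0e^{-c_0|y|}Z^{\rm br}(y).$$

We need the construction of [5] in the following form.

**Lemma 2.2.** *There are families $\mathcal F_s$, $s\in\mathbb N$, of maps $\{1,\dots,s\}\to\mathbb Z$, with $\sharp\mathcal F_s\le se^{6\sqrt s}$, which have the following property. For every path $\gamma$ with $n\ge1$ steps, there are an $n$-step bridge $\hat\gamma$, of some span $s$, and $\varphi\in\mathcal F_s$ such that*
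$$\gamma_i=\gamma_1+\varphi(\hat\gamma_i),\qquad 1\le i\le n,\tag{2.2}$$
*and the steps $2,\dots,n$ of $\gamma$ and $\hat\gamma$ agree in absolute value. If $\{\gamma_1,\dots,\gamma_n\}$ has diameter at most $d$, then $s\le4d^2+1$.*

**Proof.** Let $t_0$ be a time at which $\gamma$ is minimal on $[1,n]$. As long as $t_j<n$, let $t_{j+1}$ be the last time in $[t_j,n]$ at which $|\gamma_i-\gamma_{t_j}|$ is maximal. Inductively, $\gamma_{t_j}$ is an extreme value of $\gamma$ on $[t_j,n]$. So on each *leg* $[t_{j-1},t_j]$ the path stays between its two end values, and the legs go alternately up and down. For $j\ge1$, the path does not return to $\gamma_{t_j}$ after time $t_j$. The heights of the legs therefore satisfy $l_1\ge l_2>l_3>\cdots$, and their sum is at most $2d^2$.

Decompose $[1,t_0]$ in the same way, going backward in time from $t_0$. Reflect all descending legs, concatenate the legs in their original order, and put one step $+1$ in front. The result is a bridge $\hat\gamma$ of span $s\le4d^2+1$.

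The legs of $\hat\gamma$ occupy consecutive intervals of sites, which overlap only at their ends. Undoing the reflections is thus a map $\varphi$ of the sites, and (2.2) holds. This map is determined by the two lists of nonzero heights, which form a pair of partitions of total size $s-1$. An integer $j$ has at most $e^{\pi\sqrt{2j/3}}$ partitions, and the bound on $\sharp\mathcal F_s$ follows. $\square$

**Proof of Proposition 2.1.** If $p=1$, then $Z^{\rm sy}(y)$ vanishes unless $y$ is constant. For a constant word of length $n\ge1$ it equals $\varepsilon^n$, while $Z^{\rm br}(y)=\frac{1-\varepsilon}2(\frac{1+\varepsilon}2)^{n-1}$. This proves the claim for $p=1$.

Now let $p<1$ and $n=|y|\ge1$. Write $Z^{\rm br}_s$ and $Z^{\rm br}_{\le s}$ for the contributions of the bridges of span $s$ and of span at most $s$. A bridge of span $s$ which fits $y$ has weight $\rho=\theta^sP^{\rm sy}$.

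If $\gamma$ fits $y$, then so does $\hat\gamma$, by (2.2). The pair $(\hat\gamma,\varphi)$ determines $\gamma$ apart from its first step. Hence
$$Z^{\rm sy}(y)\le\sum_{s\ge1}a_sZ^{\rm br}_s(y),\qquad a_s\overset{\rm def}=\frac\lambda b\,se^{6\sqrt s}\,\theta^{-s}.\tag{2.3}$$
Since $\theta>1$, we have $a_s\to0$, and $a\overset{\rm def}=\max\{1,\sup_sa_s\}$ is finite.

We next show that bridges of a fixed span $s$ are negligible, uniformly in $y$. Cut such a bridge at a time $t\in\{1,\dots,n-1\}$, and apply Lemma 2.2 to both pieces. With $s'=4s^2+1$, the argument for (2.3) gives
$$Z^{\rm br}_s(y)\le\theta^sa^2\,Z^{\rm br}_{\le s'}(y_1^t)\,Z^{\rm br}_{\le s'}(y_{t+1}^n).$$
The product on the right is the weight of a set of bridges of span at most $2s'$ which have $t$ as a breaking time. Different breaking times occur at different sites, so such a bridge has at most $2s'$ positive breaking times. Summing over $t$ yields
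$$(n-1)Z^{\rm br}_s(y)\le2s'\theta^sa^2Z^{\rm br}(y).\tag{2.4}$$

Choose $s_0$ such that $a_s\le\frac14$ for $s>s_0$. By (2.4), there is $n_0$ such that the terms $s\le s_0$ in (2.3) sum to at most $\frac14Z^{\rm br}(y)$ whenever $|y|=n_0$. For such words, $Z^{\rm sy}(y)\le\frac12Z^{\rm br}(y)$. Splitting a general word into blocks of length $n_0$ and a remainder, we obtain from (2.1) and (2.3) that
$$Z^{\rm sy}(y)\le a\,2^{-\lfloor n/n_0\rfloor}Z^{\rm br}(y).\qquad\square$$

**2.2. Replacing backtracks by bridges.**

**Definition 2.3.** The *backtrack* of $\gamma$ at time $t$ is the interval $J=[s,s']$ with
$$s=\min\{i:\gamma_i\ge\gamma_t\},\qquad s'=\max\{i:\gamma_i\le\gamma_t\}.$$
Its *length* is $|J|=s'-s$.

The backtrack contains $t$, and $\gamma_{s'}\le\gamma_s$. If $t$ is not a breaking time, then every index violating the definition of a breaking time lies in $J$.

**Lemma 2.4.** *Let $J_1,\dots,J_k$ be pairwise disjoint intervals, listed from left to right, and let $t_j\in J_j$. Let $E$ be a set of $|y|$-step paths having backtrack $J_j$ at $t_j$ for every $j$. Let $\hat E$ consist of all paths obtained from a path of $E$ by replacing its steps in each $J_j$ with two consecutive bridges, possibly empty, which meet at time $t_j$. Then all $t_j$ are breaking times of all paths in $\hat E$, and*
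$$Q_y[E]\le Q_y[\hat E]\prod_{j=1}^kC_0^2e^{-c_0|J_j|}.$$

**Proof.** Write $J_j=[s_j,s_j']$, and $x_j=\gamma_{t_j}$ for $\gamma\in E$. Call the pieces of $\gamma$ over the $J_j$ *inner*, and the other $k+1$ pieces *outer*. By Definition 2.3:

- the first outer piece is empty or ends at its maximum $x_1$;
- the piece over $[s_j',s_{j+1}]$ is a bridge from $x_j$ to $x_{j+1}$;
- the last outer piece is empty, or starts at $x_k$ and then stays strictly above it.

After their respective starting times, the outer pieces thus visit disjoint sets of sites. Each inner piece has nonpositive displacement, so it satisfies $P\le P^{\rm sy}$. It follows that the total weight of the paths in $E$ with prescribed outer pieces is at most the product of the $\rho$-weights of these pieces, multiplied by
$$\prod_jZ^{\rm sy}(y_{s_j+1}^{s_j'})\le\prod_jC_0^2e^{-c_0|J_j|}\,Z^{\rm br}(y_{s_j+1}^{t_j})\,Z^{\rm br}(y_{t_j+1}^{s_j'}).$$
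Here we used (2.1) and Proposition 2.1.

After the replacement, all the times $s_j,t_j,s_j'$ are breaking times. By (1.2), the weights of the outer pieces times the factors $Z^{\rm br}$ give exactly the weight of the paths in $\hat E$ with these outer pieces. Summing over the outer pieces completes the proof. $\square$

For every $t$, we have
$$\sum_{J\ni t}C_0^2e^{-c_0|J|}\le K\overset{\rm def}=C_0^2(1-e^{-c_0})^{-2}.\tag{2.5}$$
Theorem D(a) follows by applying Lemma 2.4 with $k=1$ and summing over the possible backtracks at $t$.

**2.3. Common breaking times of two replicas.** Let $\Delta\in\mathbb N$ and $k=\lfloor m/(3\Delta)\rfloor$. We call $3\Delta,6\Delta,\dots,3k\Delta$ the *checkpoints*. A checkpoint is *long* for a path if its backtrack has length greater than $\Delta$, and *short* otherwise. The backtracks at different short checkpoints are disjoint.

**Lemma 2.5.** *For every $\delta>0$, there is $\Delta$ such that, for all $m$ and all $y$ with $|y|\ge m$,*
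$$Q_y[\text{at least }\delta k\text{ checkpoints are long}]\le e^{-k}.$$

**Proof.** The backtrack at a long checkpoint $t$ covers a length of at least $\Delta$ inside $[t-\Delta,t+\Delta]$. On the event in question, the union of these backtracks therefore has length at least $\delta k\Delta$. Repeatedly select a longest one and discard those which meet it. This produces pairwise disjoint backtracks, at distinct long checkpoints, of total length at least $\delta k\Delta/3$.

We apply Lemma 2.4 with the bound $Q_y[\hat E]\le1$, and sum over all such selections. The probability is at most
$$e^{-c_0\delta k\Delta/6}\Big(1+\sum_{l>\Delta}(l+1)C_0^2e^{-c_0l/2}\Big)^k,$$
which is at most $e^{-k}$ for large $\Delta$. $\square$

For a set $\mathcal G$ of checkpoints, let $E_{\mathcal G}$ be the event that every point of $\mathcal G$ is short for both paths, and that none of them is a common breaking time.

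**Lemma 2.6.** *For every $\Delta$ and $\mathcal G$, we have $Q_y\otimes Q_{y'}[E_{\mathcal G}]\le(1+K^{-2})^{-\sharp\mathcal G}$.*

**Proof.** For $\mathcal A\subset\mathcal G$, let $F_{\mathcal A}$ be the event that the common breaking times in $\mathcal G$ are exactly the points of $\mathcal A$. Split $E_{\mathcal G}$ according to the backtracks of both paths at the points of $\mathcal A$. On each part, apply Lemma 2.4 at these points, first to one path with the other fixed, and then to the other path.

Every resulting pair belongs to $F_{\mathcal A}$. Indeed, the points of $\mathcal A$ have become common breaking times. A point $t\in\mathcal G\setminus\mathcal A$ was not a breaking time for one of the two paths, and this was witnessed inside its backtrack. The steps in that backtrack have not been changed, so $t$ is still not a breaking time for that path.

By (2.5), we get
$$K^{-2\sharp\mathcal A}\,Q_y\otimes Q_{y'}[E_{\mathcal G}]\le Q_y\otimes Q_{y'}[F_{\mathcal A}].$$
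The events $F_{\mathcal A}$ are disjoint, so the lemma follows by summing over $\mathcal A$. $\square$

**Proof of Theorem D(b).** Let $H(x)=-x\log x-(1-x)\log(1-x)$. As $K$ does not depend on $\Delta$, we may first choose $\delta\in(0,\frac14)$ such that
$$c_1\overset{\rm def}=(1-2\delta)\log(1+K^{-2})-H(2\delta)>0,$$
and then choose $\Delta$ according to Lemma 2.5.

Suppose that there is no common breaking time in $[0,m]$. Then either one of the paths has at least $\delta k$ long checkpoints, or $E_{\mathcal G}$ occurs for some $\mathcal G$ with $\sharp\mathcal G\ge(1-2\delta)k$. There are at most $e^{H(2\delta)k}$ such sets. By Lemmas 2.5 and 2.6, the probability is at most $2e^{-k}+e^{-c_1k}$, which proves the theorem. $\square$

## 3. Weak drift

Throughout this section, $\frac12\le p<\frac45$ and $0<\varepsilon<1$, so that $h\ge0$ and $\theta<1$. We fix a word $y$ of length $m\ge1$. Constants may depend on $m$.

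**3.1. Two families of test words.** For odd $k$, we consider two choices of a word $u_k$ of length $k$:
$$u_k=\mathsf W^k\quad(\textit{plain case}),\qquad u_k=\mathsf{WBW}\cdots\mathsf{BW}\quad(\textit{alternating case}).$$
For odd $D,J$ and for $N\in\mathbb N$, let
$$w\overset{\rm def}=y\,u_D\,\mathsf B^N\,u_J\,\mathsf B^N,\qquad L\overset{\rm def}=m+D.$$
Call a site *wrong* if it is isolated, in the plain case, or not isolated, in the alternating case. Lemma E follows once we show that, in both cases,
$$\lim_{D\to\infty}\limsup_{J\to\infty}\limsup_{N\to\infty}\mathbb P\big[S_1\text{ is wrong}\mid Y_1^{|w|}=w\big]=0.\tag{3.1}$$

The three limits have separate roles. For large $N$, both black runs are read in the same black interval. For large $J$, one side of this interval carries a long stretch of the pattern $u_J$. For large $D$, the walk starts on that side.

Let $\tilde P$ be the symmetric walk which pauses with probability $\varepsilon/\lambda$. By (1.1), the joint conditional law of the scenery and of the walk from time $1$ on is proportional to the fair-coin measure times
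$$\tilde P(\text{path})\,e^{h(S_{|w|}-S_1)}\,1_{\{\text{the path reads }w\}}.$$
In this section, *weight* refers to this unnormalized measure.

To describe the surroundings of an end of the black interval, let $\zeta=(\zeta_x)_{x\ge1}$ be a random sequence with $\zeta_1=\mathsf W$ and all other colours independent and fair. Write $\mathbf E$ for its expectation. Extend $\zeta$ to $\mathbb Z$ by colouring all sites $x\le0$ black. For a word $v$, let $T_\zeta(v;x)$ be the $\tilde P$-probability that a walk started at $x$ reads $v$ at its first $|v|$ positions, the starting site included, and that the last of these positions is $1$. Set
$$A(\zeta)\overset{\rm def}=\sum_xe^{hx}\,T_\zeta(yu_D;x),\qquad G(\zeta)\overset{\rm def}=T_\zeta(u_J;1).$$
Let $A'(\zeta)$ be the part of $A(\zeta)$ coming from the sites $x$ which are wrong in $\zeta$. Since $\varepsilon>0$, every word can be read on two adjacent sites of different colours. In particular, $\mathbf E[AG]>0$.

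**3.2. Reduction to a half-line.** Let $\Pi^R_t(x,x')$ be the $t$-step transition probability of $\tilde P$, killed outside $\{1,\dots,R\}$. The one-step matrix has eigenvalues $(\varepsilon+2b\cos\frac{j\pi}{R+1})/\lambda$ and normalized eigenfunctions
$$\psi_j(x)=\sqrt{\tfrac2{R+1}}\,\sin\tfrac{j\pi x}{R+1},\qquad 1\le j\le R.$$
Denote the top eigenvalue by $\kappa_R$ and put $\psi=\psi_1$. Then $\Pi_t^R\le\kappa_R^t$ entrywise. We have $|\psi_j|\le j\psi$, and, because $\varepsilon>0$, the other eigenvalues have modulus at most $(1-cR^{-2})\kappa_R$. Thus
$$\Pi^R_{N-1}(x,x')=(1+o(1))\,\kappa_R^{N-1}\psi(x)\psi(x')\tag{3.2}$$
as $N\to\infty$, uniformly in $R\le N^{2/5}$ and in $x,x'$.

Furthermore, $-\log\kappa_R\sim\sigma R^{-2}$ with $\sigma=\pi^2b/\lambda$. For every fixed real $k$, this gives
$$\sum_{R\ge1}R^k\theta^R\kappa_R^t=\exp\big(-(\chi+o(1))t^{1/3}\big),\qquad\chi\overset{\rm def}=\min_{x>0}\Big(x\log\frac1\theta+\frac\sigma{x^2}\Big)>0.\tag{3.3}$$
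The right-hand side is already attained by a single $R$ of order $t^{1/3}$.

**Lemma 3.1.** *For fixed $D$ and $J$,*
$$\limsup_{N\to\infty}\mathbb P\big[S_1\text{ is wrong}\mid Y_1^{|w|}=w\big]\le2\,\frac{\mathbf E[A'G]+\mathbf E[A]\,\mathbf E[G]}{\mathbf E[AG]}.$$

**Proof.** Let $I$ and $I'$ be the maximal black intervals in which the two runs $\mathsf B^N$ are read, and let $R$ and $R'$ be their sizes. Define
$$E_N\overset{\rm def}=\{I=I',\ N^{1/4}\le R\le N^{2/5}\}.$$

*The weight of $E_N$.* Take $N$ so large that $N^{1/4}>2L+J+1$. A given interval of size $R$ is a maximal black interval with probability $2^{-R-2}$. Given this, the sceneries on its two sides, read outward, are independent copies $\zeta^-,\zeta^+$ of $\zeta$. By translation invariance, we may fix the position of $I$ and sum over $S_1$.

On $E_N$, the walk reads $yu_D$ and steps onto an end of $I$. It then makes $N-1$ steps in $I$, arriving at an end. It steps out, reads $u_J$, and re-enters at the same end. Finally it makes $N-1$ further steps in $I$. While reading $yu_D$ or $u_J$, it stays too close to one end of $I$ to see the other.

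Let $z\in\{1,\dots,R\}$ be the final position within $I$. Let $x$ be the outward coordinate of $S_1$, measured from the end at which the first run begins, so that $|x|\le L$. If this is the left end, the total displacement is $(z-1)+x$. If it is the right end, the displacement is
$$(z-1)-(R-1)-x\le(z-1)+x.$$

By (3.2) and $\psi(1)=\psi(R)$, the factors contributed by the two black runs do not depend, asymptotically, on which ends are used. The word $u_J$ may be read on either side. The part of $E_N$ on which the first run begins at the left end therefore has weight
$$(1+o(1))\,\Gamma_N\,\mathbf E\big[A(\zeta^-)\big(G(\zeta^-)+G(\zeta^+)\big)\big]\ge(1+o(1))\,\Gamma_N\,\mathbf E[AG],\tag{3.4}$$
where
$$\Gamma_N\overset{\rm def}=\Big(\frac b\lambda\Big)^3\sum_{N^{1/4}\le R\le N^{2/5}}2^{-R-2}\,\kappa_R^{2N-2}\,\psi(1)^3\sum_{z=1}^R\psi(z)e^{h(z-1)}.$$
The same computation, together with the above inequality for the right end, bounds the weight of $E_N\cap\{S_1\text{ is wrong}\}$ by
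$$(2+o(1))\,\Gamma_N\big(\mathbf E[A'G]+\mathbf E[A']\,\mathbf E[G]\big).\tag{3.5}$$
Keeping only the term $z=R$ in $\Gamma_N$ and using (3.3), we also find
$$\Gamma_N\ge\exp\big(-(2^{1/3}\chi+o(1))N^{1/3}\big).\tag{3.6}$$

*The weight of the complement.* An end of $I$ lies within distance $L$ of $S_1$, and an end of $I'$ lies within distance $J+1$ of an end of $I$. For given $R,R'$, there are thus boundedly many placements relative to $S_1$. Constants in this step may depend on $D$ and $J$.

If $I\ne I'$, the two intervals are disjoint, and they are both black with probability $2^{-R-R'}$. The displacement is at most $R+R'+L+J+1$. By (3.3), the weight of $\{I\ne I'\}$ is at most
$$C\Big(\sum_RR\,\theta^R\kappa_R^{N-1}\Big)^2=\exp\big(-(2\chi+o(1))N^{1/3}\big).$$

The event that $I=I'$ has size $R$ carries weight at most $CR\,\theta^R\kappa_R^{2N-2}$. The sum of these bounds over $R<N^{1/4}$ and over $R>N^{2/5}$ is $O(e^{-cN^{2/5}})$.

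Since $2>2^{1/3}$, (3.6) shows that the complement of $E_N$ has weight $o(\Gamma_N)$. The lemma now follows from (3.4), (3.5) and $A'\le A$. $\square$

**3.3. The scenery at the starting point.** Let $\zeta^*$ be the sequence $\mathsf{WWW}\cdots$ in the plain case and $\mathsf{WBWB}\cdots$ in the alternating case. Let $\ell$ be the length of the initial segment on which $\zeta$ agrees with $\zeta^*$. It takes the value $j\ge1$ with probability $2^{-j}$.

The paths which read $u_k$ and end at $1$ are easily described. In the plain case, they are the paths in $\{1,\dots,\ell\}$ ending at $1$. In the alternating case, they are the paths in $\{0,\dots,\ell\}$ ending at $1$ which never pause, because two adjacent sites of equal colour cannot be crossed. Hence $T_\zeta(u_k;x)$ depends on $\zeta$ only through $\ell$.

Put $\nu=1$ in the plain case and $\nu=2b/\lambda$ in the alternating case. The transition matrices on these intervals have top eigenvalues
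$$\kappa_\ell\qquad\text{and}\qquad\nu\cos\frac\pi{\ell+2},\tag{3.7}$$
respectively. Both are strictly increasing in $\ell$ and at most $\nu e^{-c/\ell^2}$.

**Lemma 3.2.** *For fixed $D$,*
$$\lim_{J\to\infty}\frac{\mathbf E[A'G]+\mathbf E[A]\,\mathbf E[G]}{\mathbf E[AG]}=\frac{A'(\zeta^*)+\mathbf E[A]}{A(\zeta^*)}.$$

**Proof.** For fixed $\ell$, as $J\to\infty$ through odd values, $G^{1/J}$ tends to the eigenvalue in (3.7). By its strict monotonicity, $\ell\to\infty$ in probability under the law of $\zeta$ tilted by $G/\mathbf E[G]$. The functions $A$ and $A'$ are bounded and depend only on $\zeta_1,\dots,\zeta_{L+1}$. Therefore $\mathbf E[AG]/\mathbf E[G]\to A(\zeta^*)$ and $\mathbf E[A'G]/\mathbf E[G]\to A'(\zeta^*)$. $\square$

**Lemma 3.3.** *As $D\to\infty$, we have $\mathbf E[A]/A(\zeta^*)\to0$ and $A'(\zeta^*)/A(\zeta^*)\to0$.*

**Proof.** Split each path according to the site $x$ at which it begins to read $u_D$. Its starting point lies within distance $m$ of $x$, and the paths which read $y$ and then step to $x$ have total $\tilde P$-probability at most $1$. By (3.7) and $\theta<1$,
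$$\mathbf E[A]\le C\nu^D\sum_{\ell\ge1}\ell\,\theta^\ell e^{-cD/\ell^2}\le C\nu^De^{-c'D^{1/3}}.\tag{3.8}$$

Conversely, if $x\ge1$ is white and $x-1$ is black, the word $y\mathsf W$ can be read on these two sites, ending at $x$, with probability at least $(\min\{b,\varepsilon\}/\lambda)^m$. The factor $e^{h\,\cdot}$ of the starting site is then at least $1$.

In the plain case, we take $x=1$. The reflection principle for a symmetric walk on a half-line gives
$$A(\zeta^*)\ge c\,T_{\zeta^*}(u_D;1)\ge c'D^{-3/2}.$$
No site of $\zeta^*$ is isolated, so $A'(\zeta^*)=0$. With (3.8), this proves both claims.

In the alternating case, every odd $x\ge1$ may be used. After time reversal, $\sum_xT_{\zeta^*}(u_D;x)$ equals $\nu^{D-1}$ times the probability that a simple random walk started at $1$ stays nonnegative for $D-1$ steps. Thus
$$A(\zeta^*)\ge c\,\nu^DD^{-1/2}.$$
All sites $x\ge1$ are isolated in $\zeta^*$. A path with a wrong starting site must therefore begin to read $u_D$ at some $x\le m$. By the reflection principle again,
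$$A'(\zeta^*)\le C\sum_{1\le x\le m}T_{\zeta^*}(u_D;x)\le C'\nu^DD^{-3/2}.$$
Together with (3.8), this completes the proof. $\square$

**Proof of Lemma E.** Lemmas 3.1–3.3 give (3.1). The plain case provides the word $w$ of Lemma E, and the alternating case provides $w'$. $\square$

## References

[1] Blachère, S., den Hollander, F. and Steif, J. E. (2011). A crossover for the bad configurations of random walk in random scenery. *Ann. Probab.* **39** 2018–2041.

[2] Chayes, J. T. and Chayes, L. (1986). Ornstein–Zernike behavior for self-avoiding walks at all noncritical temperatures. *Comm. Math. Phys.* **105** 221–238.

[3] Donsker, M. D. and Varadhan, S. R. S. (1979). On the number of distinct sites visited by a random walk. *Comm. Pure Appl. Math.* **32** 721–747.

[4] Flury, M. (2008). Coincidence of Lyapunov exponents for random walks in weak random potentials. *Ann. Probab.* **36** 1528–1583.

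[5] Hammersley, J. M. and Welsh, D. J. A. (1962). Further results on the rate of convergence to the connective constant of the hypercubical lattice. *Quart. J. Math. Oxford Ser. (2)* **13** 108–110.

[6] den Hollander, F. and Steif, J. E. (2006). Random walk in random scenery: A survey of some recent results. In *Dynamics & Stochastics*. IMS Lecture Notes Monogr. Ser. **48** 53–65.

[7] den Hollander, F., Steif, J. E. and van der Wal, P. (2005). Bad configurations for random walk in random scenery and related subshifts. *Stochastic Process. Appl.* **115** 1209–1232.

[8] Madras, N. and Slade, G. (1993). *The Self-Avoiding Walk.* Birkhäuser, Boston.

[9] Trachsler, M. (1999). Phase transitions and fluctuations for random walks with drift in random potentials. Ph.D. thesis, Univ. Zürich.
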